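\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Counting homomorphisms in antiferromagnetic graphs via rescaling}
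\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Oh and Seo proved that $\hom(H,G)^2\le\hom(H\times K_2,G)$ whenever $H$ is a
blow-up of a bipartite graph by cliques and $G$ is a nonnegative symmetric matrix with
at most one positive eigenvalue. We give a short, self-contained proof that needs
neither Lorentzian polynomials nor Alexandrov--Fenchel inequalities of higher degree.
After a rescaling of the weights, the count of $K_t$ is at most $1$ by a
Motzkin--Straus argument, and the count of $K_t\times K_2$ is at least $1$ by Jensen's
inequality. We also give a short proof of their companion theorem on $q$-colourings,
for a larger class of graphs.
\end{abstract}

\section{Introduction}

A \emph{weighted graph} $G$ on $[n]=\{1,\dots,n\}$ is a symmetric $n\times n$ matrix with
nonnegative entries. The weighted number of \emph{homomorphisms} from a graph $H$ to $G$ is
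\[
    \hom(H,G)\defeq\sum_{\phi\colon V(H)\to[n]}\ \prod_{uv\in E(H)}G(\phi(u),\phi(v)).
\]
This counts proper $q$-colourings of $H$ if $G=K_q$, and independent sets if
$G=\begin{psmallmatrix}1&1\\1&0\end{psmallmatrix}$. Both of these targets are
\emph{antiferromagnetic}: counted with multiplicity, at most one of their eigenvalues is
positive.

Kahn~\cite{Kahn} showed that $K_{d,d}$ maximises the normalised number of independent sets
amongst $d$-regular bipartite graphs. Zhao~\cite{Zhao10} removed the bipartiteness
assumption by proving, for the independent set target, that
\begin{equation}\label{eq:swap}
    \hom(H,G)^2\le\hom(H\times K_2,G).
\end{equation}
Here $H\times K_2$ has two vertices $v,v'$ for each $v\in V(H)$ and two edges $uv',u'v$
for each $uv\in E(H)$. Zhao~\cite{Zhao11} went on to conjecture~\eqref{eq:swap} for
$G=K_q$. Lee, Oh and Seo~\cite{LOS} conjectured it for all antiferromagnetic $G$, which
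would extend the Kahn--Zhao theorem to these targets, as predicted by Sah, Sawhney, Stoner
and Zhao~\cite{SSSZ}.

The main theorem of~\cite{LOS} establishes~\eqref{eq:swap} for certain blow-ups. Given a
class $\HH$ of graphs, an \emph{$\HH$-blow-up} of a graph $F$ consists of disjoint graphs
$H_i\in\HH$, $i\in V(F)$, together with all edges between $H_i$ and $H_j$ for each
$ij\in E(F)$. Let $\K$ denote the class of complete graphs.

\begin{theorem}[Theorem~1.6 in~\cite{LOS}]\label{thm:main}
The inequality~\eqref{eq:swap} holds for every antiferromagnetic weighted graph $G$ and
every $\K$-blow-up $H$ of a bipartite graph.
\end{theorem}

The difficulty lies in a vertex-weighted version of the case $H=K_t$, which is
Theorem~\ref{thm:clique} below. To prove it, Lee, Oh and Seo classify the supports of
antiferromagnetic graphs and show that the generating polynomial of $K_t$-homomorphisms is
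Lorentzian. They then obtain an Alexandrov--Fenchel inequality from the theory of
Br\"and\'en and Huh~\cite{BH}, iterate it, and feed the result into an induction on $t$.
More recently, Lee and Seo~\cite{LS} bypassed the classification by passing to matrices
with positive entries, a reduction that we also use. Their Theorem~1.2, applied to
$K_t\times K_2$, gives a second proof of Theorem~\ref{thm:clique}, by combining the
Lorentzian property with entropy inequalities. These are the only proofs known to us, and
both rest on~\cite{BH}.

Our purpose is to prove Theorem~\ref{thm:main} from first principles. We do not reprove
the Lorentzian property or the higher Alexandrov--Fenchel inequalities, as we have no need
for them. Instead, we rescale the weights so that the number $1$ separates the two sides of
the desired inequality. Each side is then compared with $1$ by an induction of a few lines,
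in which eigenvalues play no part.

For $G=K_q$, Lee, Oh and Seo allow more general blow-ups.

\begin{theorem}[Theorem~1.4 in~\cite{LOS}]\label{thm:colour}
Let $\HH$ consist of the paths, the even cycles and the complete multipartite graphs. Then
\eqref{eq:swap} holds for $G=K_q$, $q\ge2$, and every $\HH$-blow-up $H$ of a bipartite
graph.
\end{theorem}

Their proof compares explicit sums for paths and cycles, and treats complete multipartite
graphs by a chain of reductions to an inequality for Stirling numbers. We replace these by
a Kempe chain argument, adapted from Csikv\'ari and Lin~\cite{CL}, and one covariance
computation. The latter applies to arbitrary joins, and so gives more than
Theorem~\ref{thm:colour}.

After fixing notation in Section~\ref{sec:prelim}, we treat complete graphs in
Section~\ref{sec:clique} and finish the proof of Theorem~\ref{thm:main} in
Section~\ref{sec:blowup}. Section~\ref{sec:colour} is needed only for
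Theorem~\ref{thm:colour}.

\section{Preliminaries}\label{sec:prelim}

Source graphs $H$ are simple, with $v(H)\ge1$ vertices and $e(H)\ge0$ edges. A vector or a
matrix is \emph{positive} if all its entries are. We write $\bx\odot\by$ for the entrywise
product of vectors in $\RR^n$; quotients and powers of vectors are entrywise too. For
nonnegative $\bx$, let $\abs{\bx}\defeq\sum_ix_i$, and call $\bx$ a \emph{probability
vector} if $\abs{\bx}=1$. The all-ones vector is $\one$.

\paragraph{Vertex weights.}
For a nonnegative $n\times n$ matrix $M$ and nonnegative vectors $\ba,\bb$, let
\begin{align*}
    Z_H(\ba;M)&\defeq\sum_{\phi}\ \prod_{v\in V(H)}a_{\phi(v)}
        \prod_{uv\in E(H)}M(\phi(u),\phi(v)),\\
    W_H(\ba,\bb;M)&\defeq\sum_{\phi,\psi}\ \prod_{v\in V(H)}a_{\phi(v)}b_{\psi(v)}
        \prod_{uv\in E(H)}M(\phi(u),\psi(v))\,M(\phi(v),\psi(u)),
\end{align*}
where $\phi$ and $\psi$ run over all maps $V(H)\to[n]$. We require $M$ to be symmetric in
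the first definition only, and omit $M$ when it is clear. Thus $Z_H(\one;G)=\hom(H,G)$ and
$W_H(\one,\one;G)=\hom(H\times K_2,G)$. For $H=K_t$ we write $Z_t$ and $W_t$.

\paragraph{Rescaling.}
For positive vectors $\bff$ and $\bg$, let $G_{\bff,\bg}(i,j)\defeq G(i,j)/(f_ig_j)$. Every
vertex of $K_t$ or $K_t\times K_2$ lies in exactly $t-1$ edges, so, term by term,
\begin{equation}\label{eq:rescale}
    Z_t(\ba;G)=Z_t(\ba\odot\bff^{t-1};G_{\bff,\bff}),\qquad
    W_t(\ba,\bb;G)=W_t(\ba\odot\bff^{t-1},\bb\odot\bg^{t-1};G_{\bff,\bg}).
\end{equation}

\paragraph{Antiferromagnetism.}
The spectral hypothesis is used through the classical reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:RCS}
If $G$ is antiferromagnetic and $\bu^TG\bu=1$, then $\bx^TG\bx\le(\bx^TG\bu)^2$ for all
$\bx\in\RR^n$.
\end{lemma}
\begin{proof}
The vector $\by\defeq\bx-(\bx^TG\bu)\bu$ satisfies $\by^TG\bu=0$ and
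$\by^TG\by=\bx^TG\bx-(\bx^TG\bu)^2$. If this were positive, $G$ would be positive definite
on the plane spanned by $\bu$ and $\by$, and so would have two positive eigenvalues.
\end{proof}

\section{Complete graphs and their double covers}\label{sec:clique}

In this section we prove the following inequality, which is \cite[Theorem~4.3]{LOS} for
positive weights.

\begin{theorem}\label{thm:clique}
Let $G$ be positive and antiferromagnetic. For all $t\ge1$ and all positive $\ba,\bb$,
\[
    Z_t(\ba;G)\,Z_t(\bb;G)\le W_t(\ba,\bb;G).
\]
\end{theorem}

We need one lemma for each side. The first is proved by optimising over the simplex, in the
manner of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:upper}
Let $M$ be a nonnegative symmetric matrix such that $\bx^TM\bx\le\abs{\bx}^2$ for all
nonnegative $\bx$. Then $Z_t(\bx;M)\le\abs{\bx}^t$ for all $t\ge1$ and all nonnegative
$\bx$.
\end{lemma}
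\begin{proof}
We use induction on $t$, starting from $Z_1(\bx)=\abs{\bx}$. Let $t\ge2$. By homogeneity,
it suffices to consider a probability vector $\bx$ that maximises $Z_t$. Writing $M_r$ for
the $r$-th row of $M$, we have
\[
    Z_t(\bx)=\sum_rx_rZ_{t-1}(\bx\odot M_r)
    \qquad\text{and}\qquad
    \frac{\partial Z_t}{\partial x_r}(\bx)=t\,Z_{t-1}(\bx\odot M_r).
\]
By maximality, the partial derivatives at all $r$ with $x_r>0$ are equal. Hence
$Z_t(\bx)=Z_{t-1}(\bx\odot M_r)$ for each such $r$. As
$\sum_rx_r\abs{\bx\odot M_r}=\bx^TM\bx\le1$, one of these $r$ has
$\abs{\bx\odot M_r}\le1$. The induction hypothesis now gives $Z_t(\bx)\le1$.
\end{proof}

The second lemma is Sidorenko's inequality for $K_t\times K_2$. It is known from the theory
of weakly norming graphs; see~\cite{Hatami} and \cite[Section~14.1]{Lovasz}. We give a
direct proof, whose last step is the inequality of Atkinson, Watterson and
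Moran~\cite{AWM} for three-edge paths.

\begin{lemma}\label{lem:lower}
Let $M$ be a positive matrix and let $\bmu,\bnu$ be positive probability vectors. Then
$W_t(\bmu,\bnu;M)\ge(\bmu^TM\bnu)^{t(t-1)}$ for all $t\ge2$.
\end{lemma}
\begin{proof}
We use induction on $t$. Equality holds for $t=2$, since $K_2\times K_2$ consists of two
disjoint edges. Let $t\ge3$ and scale $M$ so that $\bmu^TM\bnu=1$. Put
$d_r\defeq\sum_jM(r,j)\nu_j$ and $c_s\defeq\sum_i\mu_iM(i,s)$. Define probability vectors
$\bmu^{(s)},\bnu^{(r)}$ and numbers $p_{rs}$ by
\[
    \mu^{(s)}_i\defeq\frac{\mu_iM(i,s)}{c_s},\qquad
    \nu^{(r)}_j\defeq\frac{M(r,j)\nu_j}{d_r},\qquad
    p_{rs}\defeq(\bmu^{(s)})^TM\bnu^{(r)}.
\]
Fixing the images $r$ and $s$ of the two copies of one vertex of $K_t$, we obtain
\begin{align*}
    W_t(\bmu,\bnu)
    &=\sum_{r,s}\mu_r\nu_s(d_rc_s)^{t-1}\,W_{t-1}(\bmu^{(s)},\bnu^{(r)})
    \ge\sum_{r,s}\mu_r\nu_s\bigl(d_rc_s\,p_{rs}^{t-2}\bigr)^{t-1}\\
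    &\ge\Bigl(\sum_{r,s}\mu_r\nu_sd_rc_s\,p_{rs}^{t-2}\Bigr)^{t-1}
    \ge\Bigl(\sum_{r,s}\mu_r\nu_sd_rc_s\,p_{rs}\Bigr)^{(t-1)(t-2)}.
\end{align*}
The first inequality is the induction hypothesis. The other two are Jensen's inequality for
the weights $\mu_r\nu_s$ and $\mu_r\nu_sd_rc_s$, each of which sum to $1$. Finally,
expanding $p_{rs}$ and using the AM--GM inequality $dc+1/d+1/c\ge3$,
\[
    \sum_{r,s}\mu_r\nu_sd_rc_s\,p_{rs}
    =\sum_{i,j}\mu_i\nu_jM(i,j)\,d_ic_j
    \ge\sum_{i,j}\mu_i\nu_jM(i,j)\Bigl(3-\frac1{d_i}-\frac1{c_j}\Bigr)
    =3-1-1=1.\qedhere
\]
\end{proof}

It remains to choose a rescaling to which both lemmas apply. It comes from
\eqref{eq:fixed} below, the fixed-point equation of the usual tree recursion, whose link
with matrix norms appears in the work of Galanis, \v{S}tefankovi\v{c} and
Vigoda~\cite{GSV}.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
For $t=1$ both sides equal $\abs{\ba}\abs{\bb}$, so let $t\ge2$. We first find a positive
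vector $\bu$ such that
\begin{equation}\label{eq:fixed}
    \ba\odot(G\bu)^{t-2}=\alpha\bu\qquad\text{for some }\alpha>0.
\end{equation}
If $t=2$, take $\bu=\ba$. If $t\ge3$, let $\bu$ maximise $\bu^TG\bu$ on the compact $C^1$
hypersurface $\sum_ia_i\abs{u_i/a_i}^{(t-1)/(t-2)}=1$ in $\RR^n$. Replacing each entry by
its absolute value, we may take $\bu$ nonnegative. The Lagrange condition reads
$G\bu=\kappa(\bu/\ba)^{1/(t-2)}$. As $G\bu$ is positive, so are $\kappa$ and $\bu$, and
\eqref{eq:fixed} follows.

Positive multiples of $\bu$ also satisfy~\eqref{eq:fixed}, with $\alpha$ adjusted, so we
may assume $\bu^TG\bu=1$. Let $\bff\defeq G\bu$ and $\bmu\defeq\bu\odot\bff$. Then $\bmu$
is a positive probability vector and $\ba\odot\bff^{t-1}=\alpha\bmu$. Construct
$\bv,\beta,\bg,\bnu$ from $\bb$ in the same way. Lemma~\ref{lem:RCS}, applied to $\bx/\bff$
for nonnegative $\bx$ and then to $\bv$, gives
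\[
    \bx^TG_{\bff,\bff}\,\bx=(\bx/\bff)^TG(\bx/\bff)\le\abs{\bx}^2
    \qquad\text{and}\qquad
    \bmu^TG_{\bff,\bg}\,\bnu=\bu^TG\bv\ge1.
\]
Therefore $Z_t(\bmu;G_{\bff,\bff})\le1$ by Lemma~\ref{lem:upper}, and likewise
$Z_t(\bnu;G_{\bg,\bg})\le1$, whereas $W_t(\bmu,\bnu;G_{\bff,\bg})\ge1$ by
Lemma~\ref{lem:lower}. By~\eqref{eq:rescale} and homogeneity, it follows that
\[
    Z_t(\ba;G)\,Z_t(\bb;G)\le\alpha^t\beta^t\le W_t(\ba,\bb;G).\qedhere
\]
\end{proof}

\section{Blow-ups of bipartite graphs}\label{sec:blowup}

The passage to blow-ups is the replacement argument of \cite[Section~5]{LOS}, which we
present in a form that serves both main theorems. Fix a weighted graph $G$ and a set $\A$
of nonnegative vectors that is closed under $\odot$ and contains $\one$ and the rows of
$G$. Adapting the terminology of~\cite{LOS}, call $H$ \emph{cross-bipartite swapping} if
\[
    Z_H(\ba)\,Z_H(\bb)\le W_H(\ba,\bb)\qquad\text{for all }\ba,\bb\in\A.
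\]
If $H$ is a blow-up of a bipartite graph $F$, then a bipartition of $F$ induces a partition
$V(H)=L\sqcup R$. Let $Z_{L,R}(\ba,\bb)$ be the sum defining $Z_H$, with the vertices of
$L$ weighted by $\ba$ and those of $R$ by $\bb$.

\begin{lemma}\label{lem:blowup}
Let $H$ be a blow-up of a bipartite graph by cross-bipartite swapping graphs $H_i$. Then
\[
    Z_{L,R}(\ba,\bb)\,Z_{L,R}(\bb,\ba)\le W_H(\ba,\bb)\qquad\text{for all }\ba,\bb\in\A.
\]
In particular, taking $\ba=\bb=\one$, the graph $H$ satisfies~\eqref{eq:swap}.
\end{lemma}
\begin{proof}
The right-hand side counts homomorphisms from $H\times K_2$, with unprimed vertices
weighted by $\ba$ and primed vertices by $\bb$. Let $V_i\defeq V(H_i)$, and fix the images
of all vertices outside $V_i\cup V_i'$. The vertices of $V_i$ have the same outside
neighbours, and so do those of $V_i'$. The sum over the images of $V_i\cup V_i'$ is
therefore a nonnegative constant times $W_{H_i}(\tilde\ba,\tilde\bb)$, where
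$\tilde\ba,\tilde\bb\in\A$ are the products of $\ba,\bb$ with the rows of $G$ indexed by
the images of the respective outside neighbours. Since
$W_{H_i}(\tilde\ba,\tilde\bb)\ge Z_{H_i}(\tilde\ba)Z_{H_i}(\tilde\bb)$, the count does not
increase if we replace $H_i\times K_2$ by a copy of $H_i$ on $V_i$ and another on $V_i'$.

No other edge is affected, so we can do this for each $i$ in turn. The final graph is the
disjoint union of a copy of $H$ on $L\cup R'$ and a copy of $H$ on $L'\cup R$, and its
count is the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is positive, let $\A$ be the set of positive vectors and combine
Theorem~\ref{thm:clique} with Lemma~\ref{lem:blowup}. If $G=0$, then \eqref{eq:swap} is an
equality. Otherwise, let $J$ be the all-ones matrix and let $\varepsilon>0$. The matrix
$(I+\varepsilon J)G(I+\varepsilon J)$ is positive, and it is antiferromagnetic because it
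is congruent to $G$. So it satisfies~\eqref{eq:swap}, and we let $\varepsilon\to0$.
\end{proof}

\section{Cross-bipartite swapping for colourings}\label{sec:colour}

From now on, $G=K_q$ and $\A=\{0,1\}^q$. The \emph{join} of two graphs is the blow-up of a
single edge by them.

\begin{theorem}\label{thm:join}
Forests and even cycles are cross-bipartite swapping. So is the join of any two
cross-bipartite swapping graphs.
\end{theorem}

Paths and edgeless graphs are forests, and complete multipartite graphs are iterated joins
of edgeless graphs. Hence Theorem~\ref{thm:join} and Lemma~\ref{lem:blowup} imply
Theorem~\ref{thm:colour}.

Identify vectors in $\A$ with subsets of $[q]$, and let $P_H(k)$ be the number of proper
$k$-colourings of $H$. Then $W_H(A,B)$ counts the proper colourings of $H\times K_2$ that
use the list $A$ on the unprimed side and the list $B$ on the primed side. With
$a\defeq\abs{A}$ and $b\defeq\abs{B}$, we have to show that
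\begin{equation}\label{eq:lists}
    P_H(a)\,P_H(b)\le W_H(A,B).
\end{equation}
This is symmetric in $A$ and $B$ and trivial if either is empty, so let $1\le a\le b$. As
observed in \cite[Lemma~6.1]{LOS}, we may also assume $A\subseteq B$. Indeed, take an
$a$-element set $A^*$ with $A\cap B\subseteq A^*\subseteq B$, and a bijection $A^*\to A$
fixing each element of $A\cap B$. Applying it on the unprimed side keeps a colouring
proper, since every changed colour lands outside $B$. Thus $W_H(A^*,B)\le W_H(A,B)$.

\subsection{Forests and even cycles}

The next lemma is a list version of \cite[Corollary~1.2]{CL}, proved by the same idea.

\begin{lemma}\label{lem:kempe}
Every graph $H$ satisfies $W_H(A,B)\ge(ab)^{v(H)}(1-1/b)^{2e(H)}$.
\end{lemma}
\begin{proof}
Insert the edges of $H\times K_2$ one at a time. It suffices to show that at least a
$(1-1/b)$-fraction of the proper list colourings survive the insertion of an edge $uv'$.

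Take a colouring of the current graph in which $u$ and $v'$ have the same colour $i$, and
take $j\in B\setminus\{i\}$. Let $C$ be the component of $v'$ in the subgraph induced by
the colours $i$ and $j$. Both the colour and the side alternate along paths in $C$, so its
primed vertices have colour $i$ and its unprimed vertices have colour $j$. In particular,
$u\notin C$. As $i\in A$ and $j\in B$, exchanging the two colours on $C$ gives a proper
list colouring, in which $u$ has colour $i$ and $v'$ has colour $j$. This colouring
determines $i$, $j$, $C$ and hence the original colouring. So the surviving colourings are
at least $b-1$ times as numerous as the others.
\end{proof}

If $H$ is a forest, then $P_H(k)=k^{v(H)}(1-1/k)^{e(H)}$, and \eqref{eq:lists} follows from
Lemma~\ref{lem:kempe} since $a\le b$.

Let $H$ be a cycle of even length $\ell\ge4$, so that $P_H(k)=(k-1)^\ell+(k-1)$. If $a=1$,
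then $P_H(a)=0$. If $a=b$, then $A=B$ and \eqref{eq:lists} is an equality, as $H\times K_2$
consists of two copies of $H$. Otherwise $2\le a<b$, and we put $\delta\defeq1/(a^2-1)$.
Then $(a-1)^{1-\ell}\le(a-1)^{-3}\le3\delta$ and $(b-1)^{1-\ell}\le a^{-3}\le\delta$. Using
also $b\ge a+1$ and Lemma~\ref{lem:kempe}, we get
\[
    \frac{P_H(a)\,P_H(b)}{(a-1)^\ell(b-1)^\ell}
    \le(1+3\delta)(1+\delta)\le(1+\delta)^\ell
    \le\Bigl(\frac{a}{a-1}\cdot\frac{b-1}{b}\Bigr)^{\ell}
    \le\frac{W_H(A,B)}{(a-1)^\ell(b-1)^\ell}.
\]

\subsection{Joins}

By Lemma~\ref{lem:blowup}, the following inequality completes the proof of
Theorem~\ref{thm:join}. It extends \cite[Lemma~6.7]{LOS} from complete multipartite graphs
to all joins.

\begin{lemma}\label{lem:join}
Let $H$ be the join of arbitrary graphs on $L$ and $R$, and let $A\subseteq B$. Then
\[
    P_H(a)\,P_H(b)\le Z_{L,R}(A,B)\,Z_{L,R}(B,A).
\]
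\end{lemma}
\begin{proof}
We may assume $P_H(b)>0$. Choose a proper colouring of $H$ from $B$ uniformly at random,
and let $X$ and $Y$ be the numbers of colours on $L$ and on $R$. The two colour sets are
disjoint, so $X+Y$ colours appear in total. For $0\le k\le b$, a uniformly random
$k$-subset of $B$ lies in $A$ with probability
\[
    \rho(k)\defeq\prod_{m=0}^{k-1}\frac{\max\{a-m,0\}}{b-m}.
\]
The random colouring is invariant under permutations of $B$. After division by $P_H(b)^2$,
our goal therefore becomes
\[
    \EE\,\rho(X+Y)\le\EE\,\rho(X)\cdot\EE\,\rho(Y).
\]
The factors defining $\rho$ lie in $[0,1]$ and are nonincreasing in $m$. Hence $\rho$ is
nonincreasing and $\rho(X+Y)\le\rho(X)\rho(Y)$. It remains to show that $\rho(X)$ and
$\rho(Y)$ have nonpositive covariance.

Let $\sigma_i$ and $\tau_i$ count the partitions of $L$ and of $R$, respectively, into $i$
nonempty independent sets. Writing $(b)_k\defeq b(b-1)\cdots(b-k+1)$, we have
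\[
    \pi_{ij}\defeq\Pr(X=i,\,Y=j)=\sigma_i\tau_j\,(b)_{i+j}/P_H(b).
\]
If $i<k$ and $j<\ell$, then $(b)_{i+j}(b)_{k+\ell}\le(b)_{i+\ell}(b)_{k+j}$. Indeed, the
left-hand side vanishes if $k+\ell>b$, and otherwise the inequality reduces to
$(b-k-j)_{\ell-j}\le(b-i-j)_{\ell-j}$. Thus
$\pi_{ij}\pi_{k\ell}\le\pi_{i\ell}\pi_{kj}$. Expressing the covariance through two
independent copies of $(X,Y)$, as in Chebyshev's sum inequality, we conclude that
\[
    \operatorname{Cov}\bigl(\rho(X),\rho(Y)\bigr)
    =\sum_{\substack{1\le i<k\le b\\1\le j<\ell\le b}}
    \bigl(\rho(i)-\rho(k)\bigr)\bigl(\rho(j)-\rho(\ell)\bigr)
    (\pi_{ij}\pi_{k\ell}-\pi_{i\ell}\pi_{kj})\le0.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:clique} places the quantity $\alpha^t\beta^t$ between the two
sides. For $t=3$ and $\ba=\bb=\one$, the number $\alpha=\beta$ is the largest eigenvalue of
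$G$, and we recover the spectral argument
$(\operatorname{tr}G^3)^2\le\alpha^6\le\operatorname{tr}G^6$. The method does not yield the
Lorentzian property of $Z_t$ proved in~\cite{LOS}, which has further uses~\cite{LS}.

Both sides of~\eqref{eq:lists} are multiplicative under disjoint unions. So
Theorem~\ref{thm:colour} holds for the class generated from forests and even cycles by
joins and disjoint unions, which contains all cographs. Lee, Oh and Seo suspect that every
graph satisfies~\eqref{eq:lists}. For bipartite graphs, this amounts to the following
analogue of Lemma~\ref{lem:join}.

\begin{question}
Let $A\subseteq[q]$, and choose a proper $q$-colouring of a bipartite graph with parts $L$
and $R$ uniformly at random. Are the events `$L$ is coloured from $A$' and `$R$ is coloured
from $A$' always nonpositively correlated?
\end{question}

\end{document}
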